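\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand\ZF{\ensuremath{\mathsf{ZF}}}
\newcommand\ZFC{\ensuremath{\mathsf{ZFC}}}
\newcommand\ZFU{\ensuremath{\mathsf{ZFU}}}
\newcommand\ZFCU{\ensuremath{\mathsf{ZFCU}}}
\newcommand\AC{\ensuremath{\mathsf{AC}}}
\newcommand\RP{\ensuremath{\mathsf{RP}}}
\newcommand\UrSet{\ensuremath{\mathsf{Ur}\text{-}\mathsf{Set}}}
\newcommand\Plen{\ensuremath{\mathsf{Plenitude}}}
\newcommand\Coll{\ensuremath{\mathsf{Collection}}}
\newcommand\Rep{\ensuremath{\mathsf{Replacement}}}
\newcommand\Sep{\ensuremath{\mathsf{Separation}}}
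\newcommand\Tail{\ensuremath{\mathsf{Tail}}}
\newcommand\Dup{\ensuremath{\mathsf{Dup}}}
\newcommand\Ur{\textup{Ur}}
\newcommand\Ord{\textup{Ord}}
\newcommand\TC{\textup{TC}}
\newcommand\rank{\textup{rank}}
\newcommand\val{\textup{val}}
\newcommand\tp{\textup{tp}}
\newcommand\Pow{\mathcal{P}}
\newcommand\J{\mathcal{J}}
\newcommand\eps{\mathrel{\varepsilon}}

\title{\textbf{The Iterative Conception up to Bi-Interpretation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to bi-interpretability the models of \ZF{} with urelements that satisfy either Collection or Choice. The urelements are not assumed to form a set, and the models may be ill-founded. Bi-interpretable models always have isomorphic pure sets. Apart from a trivial exception, non-isomorphic models can be bi-interpretable without parameters only by being parts of one universe in which the urelements form a set. We also determine which models are bi-interpretable with a universe of the latter kind. Among models of Choice, they are exactly those in which Plenitude fails. It follows that \ZFC{} with at least one urelement is tight, although the choiceless theory is not tight even with Reflection.
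\end{abstract}

\maketitle

\tableofcontents

\section{A Question of Presentation}\label{sec:intro}

Does it matter whether the urelements form a set? Most accounts of the iterative conception assume that they do.
\begin{itemize}
\item[] (\UrSet) Some set has every urelement as a member.
\end{itemize}
Yao \cite{YaoICR} argues that this assumption is no part of the conception, and asks whether a robust conception of set remains without it. His main test is quasi-categoricity in the style of Zermelo \cite{Zermelo}. If the metatheory has Choice, then a full model of second-order \ZF{} with urelements is determined by its height and its number of urelements. If it does not, then two such models can agree in both respects and still disagree about \UrSet. Two questions are left. Is there a categoricity theorem for sets with urelements that needs neither \UrSet, nor Choice, nor full second-order semantics? And how deep does a disagreement about \UrSet{} go?

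For pure sets there is a first-order test of robustness. Two structures are \textit{bi-interpretable} when each can be coded in the other and each can define the result of going there and back. They are then two presentations of the same material. A theory is \textit{tight} if any two of its deductively closed extensions, in the same language, that are bi-interpretable are equal. Visser \cite{Visser} proved that Peano arithmetic is tight. Enayat \cite{Enayat} proved that \ZF{} is tight, and indeed that bi-interpretable models of \ZF{} are isomorphic; see \cite{ELM} for recent refinements. Freire and Hamkins \cite{FH} showed that tightness is lost when \Rep{} or the power set axiom is dropped.

With urelements, the known results point away from tightness. L\"owe \cite{Lowe} showed that \ZF{} is synonymous with a version of urelement set theory. Hamkins and Yao \cite[Section 2]{HY} showed that, once a predicate enumerates the urelements by pure sets, theories with different numbers of urelements are all bi-interpretable with \ZFC. But such a predicate removes the most characteristic feature of a universe with urelements, namely its definable automorphisms. We shall keep the automorphisms and use them to recover the urelements.

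Let \ZFU{} be \ZF{} with urelements, formulated with \Rep, and let \ZFCU{} be \ZFU{} + \AC. We call a model $M$ of \ZFU{} \textit{narrow} if, roughly, it has so few definable classes of bounded rank that they can be treated as sets (Definition \ref{def:narrow}). Treating them so produces the \textit{completion} $M^+$. This is a model of \UrSet{} with the same urelements and the same pure sets as $M$. It contains $M$ as the class of objects whose kernel belongs to an ideal $I_M$. Under Choice, the only obstacle to narrowness is the following principle.
\begin{itemize}
\item[] (\Plen) Every ordinal is equinumerous with a set of urelements.
\end{itemize}

\begin{maintheorem}\label{main:completion}
A model $M$ of \ZFU{} is bi-interpretable, allowing parameters, with a model of \ZFU{} + \UrSet{} if and only if $M$ is narrow. In that case $M^+$ is such a model. A model of \ZFCU{} is narrow if and only if it fails \Plen, and then it is bi-interpretable with its completion without parameters.
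\end{maintheorem}

So a proper class of urelements can be a set of urelements under another presentation. The two models in Yao's choiceless counterexample to quasi-categoricity are related in exactly this way (Example \ref{ex:fraenkel}). Our central result is that essentially nothing else can happen. Let $\widehat M$ be $M^+$ if $M$ is narrow and $M$ otherwise. For a set $S$ of $M$, let $M[S]$ be the result of adjoining a new urelement for each member of $S$.

\begin{maintheorem}\label{main:classification}
Let $M$ and $N$ be models of \ZFU, each of which satisfies \Coll{} or is narrow. (Every model of \ZFCU{} qualifies.)
\begin{enumerate}
\item $M$ and $N$ are bi-interpretable with parameters if and only if $\widehat M[S]\cong\widehat N[T]$ for some sets $S$ of $\widehat M$ and $T$ of $\widehat N$. In that case their pure sets are isomorphic.
\item Suppose that each has a urelement. Then $M$ and $N$ are bi-interpretable without parameters if and only if either $M\cong N$, or both are narrow and some isomorphism of $M^+$ with $N^+$ makes $I_M$ and $I_N$ definable from each other.
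\end{enumerate}
\end{maintheorem}

The invariance of the pure sets recalls McGee's categoricity theorem \cite{McGee}, which depends on \UrSet. Here that assumption is not needed. The classification also settles tightness for the usual theories. \RP{} denotes the complete reflection scheme of \cite{YaoICR}.

\begin{maintheorem}\label{main:tight}
The following theories are tight. In fact, any two models of one of them that are bi-interpretable without parameters are isomorphic.
\begin{enumerate}
\item \ZFCU{} + $\exists x\,\Ur(x)$.
\item \ZFU{} + \Coll{} + $\exists x\,\Ur(x)$ + $(\UrSet\lor\Plen)$.
\end{enumerate}
On the other hand, if \ZF{} is consistent, then \ZFU{} + \RP{} + $\exists x\,\Ur(x)$ is not tight.
\end{maintheorem}

Section \ref{sec:comparing} compares the hierarchies of two universes, adapting the method of Zermelo and Enayat. Section \ref{sec:completing} constructs the completion. It uses the familiar collapse of a non-extensional membership relation by bisimulation (cf.\ \cite{Friedman}), and the homogeneity arguments of \cite{HY,YaoAx}. Section \ref{sec:recovering} recovers the urelements from the definable automorphisms. Its first step is a variant of the classical argument that recognizes transpositions in a symmetric group (cf.\ \cite[Section 8.2]{DM}). We then show that \Coll{} prevents either universe from being taller than the other. Section \ref{sec:classification} proves the main theorems.

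\section{Comparing Two Universes}\label{sec:comparing}

\subsection{Universes with Urelements}
Our language has $\in$ and a predicate $\Ur$. Models are arbitrary first-order structures. The words \textit{class} and \textit{definable} allow parameters, and \textit{$0$-definable} means definable without them.

The \textit{kernel} $\ker(x)$ is the set of urelements in the transitive closure $\TC(\{x\})$. For a set $A$ of urelements, $V_0(A)=A$, $V_{\alpha+1}(A)=\Pow(V_\alpha(A))\cup A$, unions are taken at limits, and $V(A)=\bigcup_\alpha V_\alpha(A)$. Let $U_\alpha$ be the union of the $V_\alpha(A)$ over all sets $A$ of urelements. This may be a proper class. Let $\rank(x)$ be the least $\alpha$ with $x\in U_\alpha$. A class is \textit{bounded} if it is contained in some $U_\alpha$. A \textit{co-set} is a class of urelements that omits only a set of urelements. We use the following standard facts about \ZFU.

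\begin{enumerate}
\item[(F1)] A class is a set if and only if it is bounded and contained in some $V(A)$.
\item[(F2)] A permutation of a set of urelements extends, in a uniformly definable way, to an automorphism. The automorphism fixes $x$ if it fixes $\ker(x)$ pointwise. Definable automorphisms that agree on the urelements are equal.
\item[(F3)] Every class of urelements is a set or a co-set. A class of urelements with a definable linear order is a set.
\item[(F4)] \UrSet{} implies \Coll{} and \RP{} \cite[Section 2.1]{GY}. Over \ZFCU, \Plen{} implies \Coll{} \cite[Theorem 2.5]{YaoAx}.
\end{enumerate}
For (F3), transpose two urelements outside the kernel of the parameters.

\subsection{Bi-Interpretations}

\begin{definition}
A \textit{bi-interpretation} between $M$ and $N$ consists of surjections $f:M\to N$ and $g:N\to M$ such that
\begin{enumerate}
\item the map $gf$ and the $f$-preimages of $=$, $\in$ and $\Ur$ are definable in $M$;
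\item the map $fg$ and the $g$-preimages of $=$, $\in$ and $\Ur$ are definable in $N$.
\end{enumerate}
We write $M\approx N$ if there is a bi-interpretation, and $M\approx_0N$ if there is one for which all of these relations are $0$-definable.
\end{definition}

\noindent This is the usual notion. Pairing makes every interpretation one-dimensional, and a coordinate map becomes total if we send all remaining objects to $\emptyset$. Both $\approx$ and $\approx_0$ are equivalence relations.

The \textit{joint structure} $\J=(M,N,f,g)$ is interpreted in $M$, with $M$ standing for itself, and likewise in $N$. So every relation on $M$ that is definable in $\J$ is definable in $M$, and the same holds for $N$. In particular, each model satisfies its axiom schemes for all formulas of $\J$.

The model $M[S]$ is built as in \cite[Section 2]{HY}. Its urelements are the pairs $\langle0,a\rangle$ for urelements $a$ and $\langle1,s\rangle$ for $s\in S$. Its sets are the pairs $\langle2,x\rangle$, where $x$ is a set of objects of $M[S]$, and the members of $\langle 2,x\rangle$ are the members of $x$. It satisfies \ZFU, and it inherits each of \Sep, \Rep{} and \Coll{} from $M$ for all formulas of $M$. The objects whose kernel contains no new urelement form a copy of $M$. Given the bijection between the copy of $S$ and the new urelements, $M[S]$ can decode its own construction by recursion. Thus $M\approx M[S]$.

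\subsection{Heights}
We shall compare several models that live in one joint structure, so we isolate what the comparison needs.

\begin{definition}
Let $M$ and $N$ be models of \ZFU{} interpreted in a common structure, to which ``definable'' now refers. They form a \textit{pair} if
\begin{enumerate}
\item there are definable surjections $f:M\to N$ and $g:N\to M$;
\item both satisfy \Sep{} and \Rep{} for all formulas of the common structure; and
\item at least one satisfies \Coll{} for all such formulas.
\end{enumerate}
A \textit{matching} is a definable bijection $e$ from a class $\Omega$ of urelements of $M$ onto a class $\Omega'$ of urelements of $N$ such that a definable $B\subseteq\Omega$ is a set of $M$ exactly when $e[B]$ is a set of $N$.
\end{definition}

\noindent Both members of a pair satisfy $\in$-induction for all formulas of the common structure. Scott's trick is not available, so the next lemma takes its place.

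\begin{lemma}\label{lem:coding}
Let $M,N$ be a pair in which $M$ satisfies \Coll{} as in (3). Every definable function $h$ from a set $s$ of $M$ into $N$ has the form $\{(u,f(x))\mid\langle u,x\rangle\in c\}$ for some $c\in M$.
\end{lemma}

\begin{proof}
By \Coll, some set $v$ of $M$ contains an $f$-preimage of each value of $h$. Let $c=\{\langle u,x\rangle\in s\times v\mid f(x)=h(u)\}$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $M,N$ be a pair.
\begin{enumerate}
\item There is a unique definable order isomorphism $\alpha\mapsto\alpha^*$ between initial segments of $\Ord^M$ and $\Ord^N$ such that at least one segment contains all the ordinals of its model.
\item If both do, then every matching $e:\Omega\to\Omega'$ extends to a definable isomorphism from $\{x\in M\mid\ker(x)\subseteq\Omega\}$ onto $\{y\in N\mid\ker(y)\subseteq\Omega'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
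By symmetry, assume that $M$ satisfies \Coll. Fix a matching $e$, possibly empty. An \textit{attempt} is a definable function $h$ from some $\TC(\{x\})$ into $N$ with two properties. First, $h(a)=e(a)$ for every urelement $a$ in its domain. Second, for every set $z$ in its domain, $h(z)$ is a set of $N$ whose members are exactly the $h(w)$ with $w\in z$.

Lemma \ref{lem:coding} lets us quantify over attempts. By $\in$-induction any two attempts agree where both are defined, so their union is a definable partial function $F$. If $F$ is defined on every member of a set $x$ and $F[x]$ is a set of $N$, then there is an attempt showing that $F(x)=F[x]$. Another $\in$-induction shows that $F$ is injective. Hence $F$ is an isomorphism between transitive classes.

(1) $F$ maps an initial segment of $\Ord^M$ onto an initial segment of $\Ord^N$. Suppose both are proper, and let $\alpha$ and $\beta$ be the least ordinals omitted. Then $F[\alpha]=\beta$, so $F(\alpha)=\beta$, a contradiction. Uniqueness follows by transfinite induction.

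(2) Let $A\subseteq\Omega$ be a set. By induction on $\alpha$, $F$ maps $V_\alpha(A)$ onto $V_{\alpha^*}(e[A])$. At a successor step, \Sep{} in $N$ makes the image of every subset of $V_\alpha(A)$ a set, and \Sep{} in $M$ does the same for preimages. Every set of urelements contained in $\Omega'$ has the form $e[A]$, so the result follows.
\end{proof}

\noindent In the situation of (2) we say that $M$ and $N$ have \textit{the same height}. If $\alpha^*$ is defined only for the $\alpha$ below some ordinal $\kappa$ of $M$, we say that $M$ is \textit{taller} than $N$ and that $N$ has \textit{height} $\kappa$.

\begin{lemma}\label{lem:bounding}
Let $M,N$ be a pair in which $N$ is not taller than $M$. Let $h$ be a definable function from a set $t$ of $N$ into $\Ord^M$. Then the range of $h$ is a set of $M$. If $N$ has height $\kappa$, then this set has order type less than $\kappa$.
\end{lemma}

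\begin{proof}
The relation $h(u)\leq h(v)$ is a set of $N$, and $N$ regards it as a prewellordering of $t$. Its length is $\alpha^*$ for some ordinal $\alpha$ of $M$. So there is a definable increasing bijection from $\alpha$ onto the range of $h$. Apply \Rep{} in $M$.
\end{proof}

\section{Completing the Urelements}\label{sec:completing}

\subsection{The Completion}
For a formula $\theta(x,r)$, let $\theta_r$ be the class $\{x\mid\theta(x,r)\}$.

\begin{definition}\label{def:narrow}
A model of \ZFU{} is \textit{narrow} if the following hold.
\begin{enumerate}
\item[(N1)] Every class function from some $U_\beta$ into the ordinals has bounded range.
\item[(N2)] There is a parameter-free formula $\theta$ with this property: for every $\beta$ there is a $\gamma$ such that every class contained in $U_\beta$ is $\theta_r$ for some $r\in U_\gamma$.
\end{enumerate}
\end{definition}

\noindent These are \Rep{} and the power set axiom, stated for bounded classes in place of sets. A fixed parameter in $\theta$ would make no difference, since it can be made part of $r$. Every model of \UrSet{} is narrow, as its bounded classes are sets. No model of \Plen{} is narrow, as the cardinalities of the well-orderable sets of urelements violate (N1).

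\begin{theorem}\label{thm:completion}
Let $M$ be narrow. There are a model $M^+$ of \ZFU{} + \UrSet, interpreted in $M$ without parameters, and a $0$-definable embedding $j:M\to M^+$ such that:
\begin{enumerate}
\item $M^+$ satisfies \Sep{} and \Coll{} for all formulas of $M$;
\item $j$ maps the urelements of $M$ onto those of $M^+$;
\item $I_M=\{j(A)\mid A\text{ is a set of urelements of }M\}$ is a set of $M^+$, and the range of $j$ is $\{z\in M^+\mid\ker(z)\in I_M\}$;
\item $M\approx_0(M^+,I_M)$, where $I_M$ is named by a constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in $M$. Write $x\eps r$ if $r=\langle\beta,s\rangle$ for an ordinal $\beta$ and an object $s$ such that $x\in U_\beta\cap\theta_s$. Then $x\eps r$ implies $\rank(x)<\rank(r)$. By (N2):
\begin{itemize}
\item[$(*)$] For every $\beta$ there is a $\gamma$ such that every class contained in $U_\beta$ is $\{x\mid x\eps r\}$ for some set $r\in U_\gamma$.
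\end{itemize}
In particular, we can quantify over bounded classes and bounded class relations.

\smallskip
\textit{The collapse.} Let $E$ be either $\in$ or $\varepsilon$, and let $R$ be a class relation. Say that $(x,y)$ is \textit{good for $R$} if one of the following holds.
\begin{itemize}
\item $x$ and $y$ are the same urelement.
\item Both are sets; for each $u\mathrel{E}x$ there is a $v\eps y$ with $u\mathrel{R}v$; and for each $v\eps y$ there is a $u\mathrel{E}x$ with $u\mathrel{R}v$.
\end{itemize}
Call $R$ a \textit{bisimulation} if all its pairs are good for it. Let $x\sim_Ey$ mean that $(x,y)$ lies in some bounded bisimulation. This relation is $0$-definable, and
\begin{itemize}
\item[$(\dagger)$] $x\sim_Ey$ if and only if $(x,y)$ is good for $\sim_E$.
\end{itemize}
The forward direction is immediate. For the converse, take $\beta$ with $x,y\in U_\beta$. Since $E$ and $\varepsilon$ lower rank, the restriction of $\sim_E$ to $U_\beta$, together with $(x,y)$, is a bounded bisimulation.

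For $E=\varepsilon$, the identity on any $U_\beta$ is a bounded bisimulation, and bounded bisimulations are closed under converse and composition. So $\sim_\varepsilon$ is an equivalence relation. Let $M^+$ consist of its classes $[x]$. The urelements are the $[a]$ for urelements $a$, and the members of $[r]$ are the $[x]$ with $x\eps r$. By $(\dagger)$ this is well defined, and sets of $M^+$ with the same members are equal. Urelements have no members.

\smallskip
\textit{The axioms.} By $(*)$, an $M$-definable class of objects of $M^+$ forms a set of $M^+$ exactly when, for some $\beta$, all its members have representatives in $U_\beta$. This gives pairs, unions, \Sep{} and \UrSet. If $r\in U_\beta$, then by $(*)$ all subsets of $[r]$ have representatives in a single $U_\gamma$. So power sets exist. For foundation, given a non-empty set $z$, take $x$ of least rank with $[x]\in z$. The members of $[x]$ have representatives of smaller rank, so they are not in $z$. For \Coll, suppose that each member of $[r]$ has a witness. Send each $x\eps r$ to the least rank of a representative of a witness for $[x]$. By (N1) these ranks are bounded by some $\gamma$, and $\{[w]\mid w\in U_\gamma\}$ is a collection set. \Rep{} follows.

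\smallskip
\textit{The embedding.} We show by $\in$-induction that $\{r\mid x\sim_\in r\}$ is a single class $j(x)\in M^+$, with $j(a)=[a]$ for urelements and $j(x)=\{j(y)\mid y\in x\}$ for sets. Suppose this holds for the members of a set $x$. By \Rep, the least ranks of representatives of the $j(y)$, for $y\in x$, are bounded. So the $j(y)$ form a set of $M^+$. By $(\dagger)$, the representatives of this set are exactly the $r$ with $x\sim_\in r$.

By $\in$-induction $j$ is injective, so it is an isomorphism onto a transitive class. The set $j(\omega)$ witnesses the axiom of infinity. This proves that $M^+\models\ZFU+\UrSet$, along with (1) and (2). Note that $j$ preserves kernels and ranks.

$I_M$ is a set by (1), and every $j(x)$ has its kernel in $I_M$. Conversely, let $z=[r]$ be a set with $\ker(z)=j(A)$. Suppose inductively that its members lie in the range of $j$. Their preimages lie in $V(A)$. They have bounded rank, by (N1) applied to the function that sends $w\eps r$ to $\rank(j^{-1}([w]))$. By (F1) they form a set $x$, and $j(x)=z$. This proves (3).

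\smallskip
\textit{The bi-interpretation.} Let $f(x)=[x]$. Let $g$ be $j^{-1}$ on the range of $j$ and $\emptyset$ elsewhere. The conditions on $f$ and $gf$ hold by construction. By (3), the range of $j$ is $0$-definable in $(M^+,I_M)$. Hence so are the $g$-preimages of the atomic relations, and the copy $\varepsilon'$ of $\varepsilon$ under $j$. The relation $\varepsilon'$ lowers rank, so it is well-founded and set-like in $M^+$. There we may define by recursion, on the range of $j$,
$$\val(a)=a\ \text{ for urelements},\qquad \val(r)=\{\val(w)\mid w\mathrel{\varepsilon'}r\}\ \text{ for sets}.$$
Induction on rank in $M$ gives $\val(j(r))=[r]$. So $fg$ is $0$-definable in $(M^+,I_M)$.
\end{proof}

We identify $M$ with its image under $j$. By (3), $M$ and $M^+$ have the same pure sets, and $M^+=M$ if $M\models\UrSet$. Two choices of $\theta$ give completions that form a pair of the same height, with all their urelements matched. By Lemma \ref{lem:comparison} they are isomorphic over $M$. So we may speak of \textit{the} completion.

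\subsection{Which Universes Are Narrow?}
We use two principles from \cite{YaoAx,GY}.
\begin{itemize}
\item[] (\Dup) There is a set $A$ of urelements such that every set $C$ of urelements disjoint from $A$ is equinumerous with a set of urelements disjoint from $A\cup C$.
\item[] (\Tail) For every set $A$ of urelements there is a set of urelements, disjoint from $A$, into which every set of urelements disjoint from $A$ injects.
\end{itemize}

\begin{prop}\label{prop:copies}
Suppose that $M\models\ZFU+\Dup$ and that every set of urelements of $M$ injects into a fixed set $S$. Then $M$ is narrow.
\end{prop}

\begin{proof}
Let $A$ witness \Dup, and let $B\supseteq A\cup\ker(S)$ be a set of urelements. First, any bijection $k:C\to C'$ between sets of urelements disjoint from $B$ extends to an automorphism that fixes $B$ pointwise. Indeed, \Dup{} applied to $(B-A)\cup C\cup C'$ gives an injection $d$ from $C$ into the urelements outside $B\cup C\cup C'$. Exchange each $c\in C$ with $d(c)$, and then exchange each $d(c)$ with $k(c)$.

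Given an object $x$ and an injection $h:\ker(x)-B\to S$, define $h^\circ$ on $V(B\cup\ker(x))$ by
$$h^\circ(y)=\begin{cases}\langle0,y\rangle&\text{if }y\in B,\\ \langle1,h(y)\rangle&\text{if }y\in\ker(x)-B,\\ \langle2,\{h^\circ(z)\mid z\in y\}\rangle&\text{if $y$ is a set.}\end{cases}$$
This map is injective. Call $h^\circ(x)$ a \textit{copy} of $x$. Every object has a copy. By induction, all copies of members of $U_\beta$ lie in $V_\delta(B)$, where $\delta=\rank(S)+\omega\cdot(\beta+1)$. Note that $\delta$ does not depend on $B$.

Suppose that $h_0^\circ(x_0)=h_1^\circ(x_1)$. Then $h_0$ and $h_1$ have the same range, since the range can be read off the copy. Extend $h_1^{-1}h_0$ to an automorphism $\pi$ that fixes $B$ pointwise. Then $h_1^\circ(\pi x_0)=h_0^\circ(x_0)=h_1^\circ(x_1)$, so $\pi x_0=x_1$. Thus objects with a common copy satisfy the same formulas with parameters in $V(B)$.

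For (N1), choose $B$ so that $V(B)$ contains the parameters of the given function on $U_\beta$. The function takes the same value on objects with a common copy. So its range is the image of a subset of $V_\delta(B)$, and is a set.

For (N2), let $K\subseteq U_\beta$ be a class, and choose $B$ in the same way. The copies of members of $K$ form a set $Z\subseteq V_\delta(B)$, and $x\in K$ if and only if $x$ has a copy in $Z$. Let $\theta(x,\langle B,S,Z\rangle)$ say that $x$ has a copy in $Z$. The triple lies in $U_{\delta+\omega}$, as required.
\end{proof}

\begin{corollary}\label{cor:choice}
A model $M$ of \ZFCU{} is narrow if and only if \Plen{} fails in it. In that case $I_M$ is the set of all well-orderable sets of urelements of $M^+$, and $M\approx_0M^+$.
\end{corollary}

\begin{proof}
We have seen that \Plen{} rules out narrowness. Suppose it fails. For a set $A$ of urelements, let $\lambda(A)$ be the least cardinal that is not the size of a set of urelements disjoint from $A$. Choose $A$ with $\lambda(A)$ least. If $C$ is disjoint from $A$, then $|C|<\lambda(A)\leq\lambda(A\cup C)$. So $A$ witnesses \Dup. Proposition \ref{prop:copies} now applies with $S=\lambda(\emptyset)$.

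The members of $I_M$ are well-orderable, since $M\models\AC$. Conversely, a well-orderable set of urelements of $M^+$ is a class of $M$ with a definable linear order. By (F3) it is a set of $M$. So $I_M$ is $0$-definable in $M^+$, and Theorem \ref{thm:completion}(4) gives $M\approx_0M^+$.
\end{proof}

There is a similar criterion under a much weaker choice principle. Say that \textit{cardinality is definable} if some class function takes the same value on two sets exactly when they are equinumerous.

\begin{corollary}
A model of \ZFU{} + \Coll{} in which cardinality is definable is narrow if and only if it satisfies \Tail.
\end{corollary}

\begin{proof}
\Tail{} and \Coll{} together imply \Dup{} \cite[Section 2.1]{GY}, and \Tail{} for $A=\emptyset$ provides the set $S$ of Proposition \ref{prop:copies}. Conversely, all values of a definable cardinality function lie in a single $V(A)$ \cite[Section 2]{YaoPl}. By (N1) and (F1), the cardinalities of the sets of urelements then form a set. Given \Coll, this implies \Tail{} \cite[Section 2.1]{GY}.
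\end{proof}

\begin{example}\label{ex:fraenkel}
Work in \ZFCU{} with an inaccessible cardinal $\kappa$ and a countably infinite set $A$ of urelements. Let $M$ be the union of the $V_\kappa(B)$ for finite $B\subseteq A$. This is a model of \ZFCU{} + $\neg\UrSet$, of a kind that goes back to L\'evy \cite{Levy}. Let $N$ consist of the hereditarily finitely supported objects of $V_\kappa(A)$; this is the basic Fraenkel model cut off at $\kappa$. These are the two models of the choiceless counterexample in \cite[Appendix]{YaoICR}. We claim that $N\cong M^+$, so that $M\approx_0N$.

Take $\theta$ from Proposition \ref{prop:copies}, with $S=\omega$. Define $\val$ on $M$ externally, by $\val(a)=a$ for urelements and $\val(r)=\{\val(w)\mid w\eps r\}$ for sets. This map commutes with all permutations of $A$ and does not raise rank, so its values lie in $N$. By $(\dagger)$ it induces an embedding of $M^+$. To see that it is onto, let $z\in N$ be a set with finite support $B$ whose members are all values. As $\kappa$ is inaccessible, they are values of members of a single $U_\beta^M$. The collection $\{w\in U_\beta^M\mid\val(w)\in z\}$ is invariant under the permutations that fix $B$ pointwise. So it is determined by the set of copies of its members, and it equals $\theta_s$ for some $s\in M$. Then $z=\val(\langle\beta,s\rangle)$.
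\end{example}

\section{Recovering the Urelements}\label{sec:recovering}

\subsection{Transpositions}
The first lemma is group theory in the metatheory. Let a group $G$ act on a set $\Omega$. Say that $G$ \textit{has transpositions on} $\Omega$ if it has elements $\tau_{ab}=\tau_{ba}$, for distinct $a,b\in\Omega$, such that:
\begin{itemize}
\item $\tau_{ab}$ acts on $\Omega$ as $(a\,b)$;
\item the subgroup generated by the $\tau_{ab}$ acts faithfully on $\Omega$;
\item $\pi\tau_{ab}\pi^{-1}=\tau_{\pi a,\pi b}$ for all $\pi\in G$.
\end{itemize}

\begin{lemma}\label{lem:group}
Suppose that $G$ has transpositions on two infinite sets $\Omega$ and $\Omega'$. Suppose also that $\tau_{ab}$ moves a point of $\Omega'$ for some $a,b\in\Omega$. Then for each $a\in\Omega$ there is a unique $e(a)\in\Omega'$ that is moved by $\tau_{ab}$ for every $b\in\Omega-\{a\}$. The map $e:\Omega\to\Omega'$ is a $G$-equivariant bijection.
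\end{lemma}

\begin{proof}
The $\tau_{ab}$ with $a,b\in\Omega$ form one conjugacy class. So each acts on $\Omega'$ as an involution, and the product of any two has order at most $3$.

Let $\tau$ be one of them. Suppose it has at least four $2$-cycles on $\Omega'$, say $(1\,2)(3\,4)(5\,6)(7\,8)$. Conjugating by an element that permutes these eight points, we get a member of the class that acts on them as $(2\,3)(4\,5)(6\,7)(8\,1)$. Its product with $\tau$ has a $4$-cycle, which is impossible. Suppose $\tau$ has two or three $2$-cycles. Then it acts as $(1\,2)(3\,4)(5)$ on some five points of $\Omega'$, and a conjugate acts on them as $(1)(2\,3)(4\,5)$. The product has a $5$-cycle, which is again impossible.

So every $\tau_{ab}$ acts on $\Omega'$ as a transposition. By conjugation, every transposition of $\Omega'$ arises in this way.

Let $a,b,c\in\Omega$ be distinct, so that $\tau_{ab}\tau_{ac}$ has order $3$. If $\tau_{ab}$ and $\tau_{ac}$ commuted on $\Omega'$, they would therefore agree on $\Omega'$. By conjugation this would hold for all $a,b,c$, and all members of the class would agree on $\Omega'$, contrary to the last paragraph. Hence, for fixed $a$, the $\tau_{ab}$ transpose infinitely many two-element subsets of $\Omega'$, any two of which meet in exactly one point. Such a family has a unique common point $e(a)$.

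The map $e$ is equivariant by its definition. It is onto because $G$ is transitive on $\Omega'$. If it identified two points, it would be constant, because $G$ is $2$-transitive on $\Omega$. So it is injective.
\end{proof}

For the rest of this section, $M$ and $N$ are bi-interpretable models of \ZFU{} with joint structure $\J=(M,N,f,g)$. Let $G$ be the group of definable automorphisms of $\J$. Its members commute with the surjections $f$ and $g$. So by (F2), $G$ acts faithfully on $\Ur^M$, and also on $\Ur^N$.

A definable automorphism $\pi$ of $M$ extends to a member of $G$ exactly when it preserves $gf$ and the $f$-preimages of the atomic relations. The extension is then given by $\pi(f(x))=f(\pi x)$. In particular, $\pi$ extends if it fixes the parameters that define these relations. The same holds with the roles of $M$ and $N$ exchanged. When the transposition $(a\,b)$ of two urelements of $M$ extends, we call its extension $\tau_{ab}$. Both the existence and the action of $\tau_{ab}$ are definable uniformly in $a$ and $b$.

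\begin{definition}
$M$ is \textit{absorbed} by $N$ if some co-set of $M$ can be definably injected into a set of $N$.
\end{definition}

\noindent This holds trivially if $M\models\UrSet$, since $\emptyset$ is then a co-set.

\begin{lemma}\label{lem:mismatch}
If a definable bijection $e:\Omega\to\Omega'$ between co-sets of $M$ and $N$ is not a matching, then each model is absorbed by the other.
\end{lemma}

\begin{proof}
By symmetry, suppose that $X\subseteq\Omega$ is a set of $M$ and $e[X]$ is not a set of $N$. By (F3), $e[X]$ is a co-set of $N$, and $e^{-1}$ injects it into $X$. Also $e$ injects the co-set $\Omega-X$ into the set $\Ur^N-e[X]$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(A)] Each of $M$ and $N$ is absorbed by the other.
\item[(B)] Neither model satisfies \UrSet, and there is a matching between a co-set of $M$ and a co-set of $N$. Moreover, for every set $s$ of $M$ there is a set $B$ of urelements of $N$ with $f[s]\subseteq V(B)$, and likewise for $g$.
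\end{enumerate}
\end{theorem}

\begin{proof}
Call urelements $a,b$ of $M$ equivalent if $a=b$ or $\tau_{ab}$ exists. This is a definable equivalence relation, and it is invariant under $G$. All urelements outside the kernel of the parameters are equivalent. If $M\not\models\UrSet$, let $\Omega$ be their equivalence class. It is the only equivalence class that is a co-set, so it is $G$-invariant. It is infinite, and $G$ has transpositions on it. If $M\models\UrSet$, let $\Omega=\emptyset$. Define $\Omega'$ from $N$ in the same way.

\textit{Case 1: no transposition of $\Omega$ moves a point of $\Omega'$, and no transposition of $\Omega'$ moves a point of $\Omega$.} Let $A'$ be the set $\Ur^N-\Omega'$. For distinct $a,b\in\Omega$, the restriction of $\tau_{ab}$ to $A'$ is a set of $N$. It determines $\tau_{ab}$, since $G$ acts faithfully on $\Ur^N$. Therefore
$$a\mapsto\{\tau_{ab}{\upharpoonright}A'\mid b\in\Omega-\{a\}\}$$
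is a definable injection from $\Omega$ into the set $\Pow(\Pow(A'\times A'))$ of $N$. So $M$ is absorbed by $N$. By symmetry, (A) holds.

\textit{Case 2: otherwise.} Then $\Omega$ and $\Omega'$ are both non-empty, so neither model satisfies \UrSet. Lemma \ref{lem:group}, applied in one direction or the other, gives a definable equivariant bijection $e:\Omega\to\Omega'$. If $e$ is not a matching, then (A) holds by Lemma \ref{lem:mismatch}.

Suppose that $e$ is a matching. Let $s$ be a set of $M$, and let $Y=e[\Omega-\ker(s)]$. This is a co-set of $N$ and not a set. Let $x\in s$. For distinct $a,b\in\Omega-\ker(s)$, the automorphism $\tau_{ab}$ fixes $x$, and hence fixes $f(x)$ and its kernel. It also exchanges $e(a)$ and $e(b)$. So $\ker(f(x))$ contains all of $Y$ or none of it. Being a set, it contains none. Thus $f[s]\subseteq V(\Ur^N-Y)$. The argument for $g$ is symmetric, and (B) holds.
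\end{proof}

\subsection{Absorption}
We now show that alternative (A) forces narrowness. The following observation will be used repeatedly. Suppose that $i$ definably injects the co-set $\Ur^M-A$ into a set of $N$. By \Sep{} in $N$,
$$T_i=\{i[C]\mid C\subseteq\Ur^M-A\text{ is a set of }M\}$$
is a set of $N$. So $M$ is the union of the classes $V(A\cup C)$, and these are indexed by a set of $N$.

For $y\in N$, let $\rho(y)$ be the least rank of an $f$-preimage of $y$.

\begin{lemma}\label{lem:absorbed-height}
Suppose that (A) holds and that at least one of the models satisfies \Coll. Then $M$ and $N$ have the same height, and both satisfy (N1).
\end{lemma}

\begin{proof}
By symmetry, assume that $N$ is not taller than $M$. Let $h:U_\beta^M\to\Ord^M$ be definable. The function $i[C]\mapsto\sup h[V_\beta(A\cup C)]$ on $T_i$ is bounded by Lemma \ref{lem:bounding}. So $M$ satisfies (N1).

Suppose that $M$ is taller and $N$ has height $\kappa$. Since $N$ is absorbed by $M$, it is a union of sets $V_{\alpha^*}(A'\cup C')$, indexed by the $\alpha<\kappa$ and the members of a set of $M$. By Lemma \ref{lem:bounding}, $\rho$ is bounded on each of these sets. By \Rep{} in $M$, it is bounded on all of $N$, say by $\beta$. Then $gf$ maps $U_\beta^M$ onto $M$, contradicting (N1).

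So the heights are the same, and the first paragraph applies to $N$ as well.
\end{proof}

\begin{lemma}\label{lem:absorbed-narrow}
Suppose that (A) holds, and that either $N\models\UrSet$ or both models satisfy \Coll. Then $M$ is narrow.
\end{lemma}

\begin{proof}
In either case $N$ satisfies \Coll. By Lemma \ref{lem:absorbed-height}, the heights are the same and only (N2) remains to be proved.

Suppose first that $N\models\UrSet$, and fix $\beta$. By (N1) and the equality of heights, the least rank of a $g$-preimage of $x$ is bounded as $x$ ranges over $U_\beta^M$. So $U^M_\beta\subseteq g[t]$ for some set $t$ of $N$. Every class contained in $U_\beta^M$ is then $g[k]$ for some $k\in\Pow(t)$. By Lemma \ref{lem:bounding}, $\rho$ is bounded on $\Pow(t)$. Hence the formula $x\in g[f(r)]$ witnesses (N2).

Now suppose that both models satisfy \Coll. Let $K$ be a bounded class of $M$. By (F1), $i[C]\mapsto K\cap V(A\cup C)$ is a definable function from $T_i$ into $M$, and $K$ is the union of its values. By Lemma \ref{lem:coding}, with the roles of the models exchanged, this function is coded by an element $f(r)$ of $N$. So every bounded class of $M$ is $\theta_r$ for some $r$, where $\theta(x,r)$ says
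$$\exists\langle u,y\rangle\in f(r)\ \bigl(x\in g(y)\bigr).$$

It remains to bound the rank of $r$. Work in $M$, and fix $\beta$ and a set $B$ of urelements. For $z\in U_\beta$, let $\tp(z)$ be the class $\{r\in V(B)\mid\theta(z,r)\}$. Send each pair $z,z'\in U_\beta$ to the least rank of an $r$ on which $\tp(z)$ and $\tp(z')$ differ, or to $0$ if there is none. By (N1) this function is bounded by some $\delta$. So $\tp(z)$ is determined by $\tp(z)\cap V_\delta(B)$.

These intersections form a set. By \Coll{} there is a set $D$ of urelements such that every $z\in U_\beta$ has $\tp(z)=\tp(z')$ for some $z'\in V_\beta(D)$. Consequently, for $r\in V(B)$, the class $\theta_r\cap U_\beta$ is determined by the set $\theta_r\cap V_\beta(D)$. By \Rep, there is a $\gamma$ such that each $\theta_r\cap U_\beta$ with $r\in V(B)$ equals $\theta_{r'}\cap U_\beta$ for some $r'\in V_\gamma(B)$.

The least such $\gamma$ is a class function of $B$. The sets of urelements form a bounded class, so by (N1) one $\gamma$ works for every $B$. Thus every class contained in $U_\beta$ is $\theta_r\cap U_\beta$ for some $r\in U_\gamma$. Taking $\langle\beta,r\rangle$ as its code, we obtain (N2).
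\end{proof}

\subsection{The Pure Sets}

\begin{theorem}\label{thm:pure}
Bi-interpretable models of \ZFU{} + \Coll{} have the same height, and their pure sets are definably isomorphic.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:comparison}, applied to the empty matching. In case (A), the first assertion is Lemma \ref{lem:absorbed-height}. So assume (B), and suppose \textit{for reductio} that $M$ is taller and $N$ has height $\kappa$. Let $\lambda$ be the least ordinal of $M$ that does not inject into $\kappa$.

By \Coll{} in $M$, there is a set $s$ of $M$ with $\lambda\subseteq gf[s]$. By (B), $f[s]\subseteq V(B)$ for some set $B$ of urelements of $N$. So $\lambda$ is the union of the sets
$$X_\alpha=\lambda\cap g[V_{\alpha^*}(B)],\qquad\alpha<\kappa.$$
By Lemma \ref{lem:bounding}, each $X_\alpha$ has order type less than $\kappa$. Send $\xi<\lambda$ to the least $\alpha$ with $\xi\in X_\alpha$, paired with the position of $\xi$ in $X_\alpha$. This is an injection in $M$ from $\lambda$ into $\kappa\times\kappa$. Since $\kappa$ is infinite, $\lambda$ injects into $\kappa$, a contradiction.
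\end{proof}

\section{Classification and Tightness}\label{sec:classification}

\subsection{The Classification}

\begin{proof}[Proof of Main Theorem \ref{main:completion}]
If $M$ is narrow, then $M\approx M^+$ by Theorem \ref{thm:completion}. Conversely, suppose that $M\approx N$ and $N\models\UrSet$. Alternative (B) of Theorem \ref{thm:dichotomy} is excluded, so $M$ is narrow by Lemma \ref{lem:absorbed-narrow}. The statement about \ZFCU{} is Corollary \ref{cor:choice}.
\end{proof}

\noindent In particular, narrowness is invariant under $\approx$. By Corollary \ref{cor:choice} and (F4), every model of \ZFCU{} is narrow or satisfies \Coll.

\begin{proof}[Proof of Main Theorem \ref{main:classification}(1)]
We have $M\approx\widehat M\approx\widehat M[S]$, and these three models have the same pure sets. This gives the right-to-left direction and the final assertion.

For the converse, replace $M$ and $N$ by $\widehat M$ and $\widehat N$. Both now satisfy \Coll, and each satisfies \UrSet{} if it is narrow. By Theorem \ref{thm:pure} they have the same height. Apply Theorem \ref{thm:dichotomy}. In case (A), both are narrow by Lemma \ref{lem:absorbed-narrow}, so both satisfy \UrSet. The empty map is then a matching between co-sets, and the last sentence of (B) holds trivially. So in either case we have that sentence, together with a matching
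$$e:\Ur^M-A\longrightarrow\Ur^N-A'$$
for some sets $A$ and $A'$ of urelements.

By \Coll{} in $N$, there is a set $t$ of $N$ with $A'\subseteq fg[t]$. The class $g[t]$ is contained in some $V(B)$, and it is bounded by Lemma \ref{lem:bounding}. So it is a set of $M$. Let
$$S=\bigl\{\{x\in g[t]\mid f(x)=a\}\bigm|a\in A'\bigr\}.$$
This is a set of $M$ in definable bijection with $A'$. Similarly, some set $T$ of $N$ is in definable bijection with $A$.

These two bijections and $e$ combine into a matching of all the urelements of $M[S]$ with all those of $N[T]$. The models $M[S]$ and $N[T]$ form a pair in $\J$, and they have the same height. By Lemma \ref{lem:comparison} they are isomorphic.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:classification}(2)]
If $I_M$ and $I_N$ are definable from each other in a common completion $W$, then $M\approx_0(W,I_M)\approx_0(W,I_N)\approx_0N$.

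Conversely, fix a bi-interpretation without parameters. Every definable automorphism of either model now extends to a member of $G$. Recall that $G$ acts faithfully on both $\Ur^M$ and $\Ur^N$.

We first find a definable bijection $e:\Ur^M\to\Ur^N$. Suppose one of these is finite, as seen from outside. Then $G$ is finite, so both are finite, say of sizes $m$ and $n$. Moreover $m!=|G|=n!$. As $m,n\geq1$, we get $m=n$, and any bijection will do. If both are infinite, Lemma \ref{lem:group} gives a $0$-definable bijection.

Either both models are narrow or neither is. Suppose neither is. Then both satisfy \Coll, and $e$ is a matching by Lemmas \ref{lem:mismatch} and \ref{lem:absorbed-narrow}. By Theorem \ref{thm:pure} and Lemma \ref{lem:comparison}, $M\cong N$.

Suppose both are narrow. Then $M^+$ and $N^+$ form a pair in $\J$. They are bi-interpretable, so they have the same height by Theorem \ref{thm:pure}. Both satisfy \UrSet, so $e$ is a matching between them. By Lemma \ref{lem:comparison} it extends to an isomorphism $F:M^+\to N^+$. If there are finitely many urelements, this says that $M\cong N$. Otherwise $e$ is $0$-definable, and the construction in Lemma \ref{lem:comparison} makes $F$ $0$-definable too. So $F^{-1}(I_N)$ is $0$-definable in $M$. By Theorem \ref{thm:completion}(4), it is $0$-definable in $(M^+,I_M)$. By symmetry, $F(I_M)$ is $0$-definable in $(N^+,I_N)$.
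\end{proof}

\subsection{Tightness}

\begin{proof}[Proof of Main Theorem \ref{main:tight}]
Let $M\approx_0N$ be models of one of the two theories. By Main Theorem \ref{main:classification}(2), we may assume that both are narrow and $M^+\cong N^+$. For theory (1), Corollary \ref{cor:choice} shows that each model consists of the objects of its completion that have well-orderable kernel. So $M\cong N$. For theory (2), narrowness rules out \Plen, so both models satisfy \UrSet{} and equal their completions. Again $M\cong N$.

Tightness follows. If two extensions of the theory are bi-interpretable, then each model of either is bi-interpretable without parameters with a model of the other. It is therefore itself a model of the other.

Finally, if \ZF{} is consistent, there is a model $M$ of \ZFCU{} + \RP{} + $\neg\UrSet$ in which every set of urelements is countable \cite[Theorem 2.17(1)]{YaoAx}. By Corollary \ref{cor:choice}, $M\approx_0M^+$. By (F4), $M^+\models\RP$. So the complete theories of $M$ and $M^+$ are bi-interpretable extensions of \ZFU{} + \RP{} + $\exists x\,\Ur(x)$, and they disagree about \UrSet.
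\end{proof}

\noindent The existence of a urelement cannot be omitted. If $M$ has none, then $M\approx_0M[\{\emptyset\}]$, because a single urelement is definable.

For a narrow universe with Choice, we can list all its presentations. No assumption about \Coll{} is needed.

\begin{corollary}\label{cor:two}
Let $M\models\ZFCU+\neg\Plen$ and $N\models\ZFU$, and suppose that each has a urelement. Then $M\approx_0N$ if and only if $N\cong M$ or $N\cong M^+$.
\end{corollary}

\begin{proof}
One direction is Corollary \ref{cor:choice}. Suppose that $M\approx_0N$ and $N\not\cong M$. Then $N$ is narrow. By Main Theorem \ref{main:classification}(2) and Corollary \ref{cor:choice}, we may assume that $N^+=M^+$ and that $I_N$ is $0$-definable there. By (F3), each of the ideals $I_M$ and $I_N$ contains every set of urelements of $M^+$ or its complement.

Suppose $X\in I_M-I_N$. Then $X$ is well-orderable, and $M^+$ regards it as infinite. Split it into two equinumerous halves. Exactly one half lies in $I_N$. But an automorphism exchanges the halves and fixes $I_N$, a contradiction. So $I_M\subseteq I_N$. The inclusion is proper, so $I_N$ contains some set together with its complement. Hence $N=M^+$.
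\end{proof}

\subsection{Diagnosis}
Consider two set theorists who accept Choice and disagree about how many urelements there are. By Main Theorem \ref{main:tight}, their disagreement cannot be translated away by a bi-interpretation without parameters, unless it is the disagreement between none and one. The translations of \cite[Section 2]{HY} work because an enumeration of the urelements has been added to the language.

Now consider a set theorist who accepts Choice and denies \UrSet. If she accepts \Plen, then by Main Theorem \ref{main:completion} no bi-interpretation turns her urelements into a set. If she rejects \Plen, then Corollary \ref{cor:two} gives her universe exactly one other presentation. In it the pure sets and the urelements are unchanged, \UrSet{} holds, and Choice fails. What she describes as a proper class of urelements is there a set that cannot be well-ordered. This has no analogue in pure set theory, where Enayat's theorem shows that no bi-interpretation can change the truth value of \AC.

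Bi-interpretability need not preserve meaning, so none of this shows that \UrSet{} belongs to the iterative conception. It does show where the mathematical content of rejecting \UrSet{} lies. Given Choice, the invariant question is whether \Plen{} holds.

\section{Concluding Remarks}
In the terms of \cite{YaoICR}, \ZFU{} + \Coll{} is the iterative conception extended by infinity, directedness and the stronger unboundedness principle. We have shown that this conception passes the first-order test of robustness, up to one precisely described ambiguity. Bi-interpretable universes have the same pure sets. If no parameters are used and urelements exist, they also have the same urelements, and they can differ only about which classes of urelements count as sets. When they do differ, they have a common completion. Either Choice or the disjunction of \UrSet{} and \Plen{} removes the ambiguity. Reflection does not.

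One case is left open. Main Theorem \ref{main:classification} says nothing about models of \ZFU{} that are not narrow and fail \Coll; such models necessarily fail Choice. \Coll{} was used to define the comparison of the two hierarchies, to rule out a difference in height, and to derive narrowness from absorption. We do not know whether two bi-interpretable models with only \Rep{} must have isomorphic pure sets.

\end{document}
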